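\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bpoint}[1]{\par\medskip\noindent\refstepcounter{subsection}{\bf\thesubsection. #1.} }
\newcommand{\tpoint}[1]{\par\medskip\noindent\refstepcounter{subsection}{\bf\thesubsection.} {\em #1.} }
\newcommand{\Fl}{Fl}
\newcommand{\bO}{\mathbf{\Omega}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Schubert induction from lines in the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Vakil's Schubert induction theorem, together with the multiplicity-one statement of the Geometric Littlewood--Richardson rule on which it rests. The main point is that a subscheme of the Grassmannian defined by rank conditions from two flags has its tangent spaces spanned by lines lying in it, and so is generically reduced. As applications we recover the reality of Schubert problems and generic smoothness in every characteristic.
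\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Vakil's Schubert induction theorem \cite[Thm.~3.5]{V2} transfers a property from one Schubert condition on a Grassmannian to any number of them. It does so by moving two flags together, one divisor at a time. The induction itself is formal. The substance lies in the Geometric Littlewood--Richardson rule of \cite{V1}, which ensures that no multiplicities appear on the way. We prove both the induction and this multiplicity-one statement from scratch.

Section~\ref{qa} describes the questions at issue and earlier work. Section~\ref{main} contains the whole proof, and Section~\ref{app} the applications. Section~\ref{compare} checks that the varieties we meet are among Vakil's, so that our hypotheses ask for no more than his.

\bpoint{Notation and philosophy}\label{notation}
The base $K$ is an algebraically closed field of any characteristic; arbitrary rings are treated in \ref{rings}. Varieties are reduced and irreducible. Write $G=G(k,n)$, and $\Fl$ for the variety of complete flags in $K^n$. A partition $\al$ gives Schubert varieties $\Omega_\al(F)\subset G$ of codimension $|\al|$, and a universal one $\bO_\al\subset G\times\Fl$. Fix a closed subvariety $Q\subset G$, and put
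\[
S(\al_1,\dots,\al_m)=Q\times_G\bO_{\al_1}\times_G\cdots\times_G\bO_{\al_m}\ \subset\ G\times\Fl^m .
\]
We use three standard facts.

First, any two flags in a vector space are spanned by subsets of one basis. So, given $V\in G$ and flags $F,M$, there is an {\em adapted basis} $v_1,\dots,v_k$ of $V$: each $V\cap F_j\cap M_i$ is spanned by the $v_l$ that it contains.

Second, a {\em rank condition} $\dim(V\cap E)\ge d$ defines a subscheme of $G$, by the minors of size $k-d+1$ of $V\to K^n/E$. At a point where equality holds, its tangent vectors $\phi\in\operatorname{Hom}(V,K^n/V)$ satisfy
\begin{equation}\label{tangent}
\phi(V\cap E)\subset (V+E)/V .
\end{equation}

Third, the orbit maps from $GL_n$ to $G$, and to any orbit in $\Fl\times\Fl$, have Zariski-local sections. Equivariant morphisms to these spaces are therefore Zariski-locally trivial bundles. In particular $S(\al_1,\dots,\al_m)$ is a variety.

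Our philosophy is to avoid computing the components of a limit. We only show that the limit has the same points as the scheme defined by the limiting rank conditions, and that all such schemes are generically reduced.

\bpoint{Credits}
The degenerations, the induction and the applications are Vakil's \cite{V1,V2}, and the tower in Lemma~\ref{irred} is a variant of his Bott--Samelson varieties. The closest earlier proof is Knutson's \cite{K1,K2}. From it we take the description of the degenerations by intervals, and the use of the variety swept out by a degeneration (our $Y$). The loci of Lemma~\ref{irred} are the rank varieties of Billey and Coskun \cite{BC}, dual to Knutson's interval positroid varieties, and their irreducibility is known. Formula \eqref{tangent} was used by Sottile in a similar setting \cite{S1}. Spanning tangent spaces by lines has a precedent in the work of Lakshmibai and Seshadri on Schubert varieties \cite{LS}. What we add is the proof of multiplicity one through Lemma~\ref{lines} and Step~2 of \ref{pfrule}.

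\section{Questions and answers}\label{qa}

\bpoint{Multiplicities}
When two transverse flags are brought together, the intersection of two Schubert varieties breaks into pieces repeatedly.

\medskip\noindent{\bf Question 1.} {\em Why does each piece appear with multiplicity one?}\medskip

Vakil \cite{V1} lists the pieces by a nine-case table of checker moves, and justifies the table by a study of divisors on Bott--Samelson varieties. Coskun \cite{C} describes the pieces for a different order of degeneration, by Mondrian tableaux. Knutson \cite{K1,K2} proves more than Vakil, namely that the limits are reduced everywhere. He relies on the theory of positroid varieties \cite{KLS}, including the reducedness of their intersections.

Our answer is Lemma~\ref{lines}. It requires no list of pieces, no dimension formula, and no prior theorem on reducedness of intersections. Like \cite{V1}, it gives generic reducedness, which is what Schubert induction uses.

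\bpoint{Reality and positive characteristic}
A {\em Schubert problem} is a list $\al_1,\dots,\al_m$ with $\sum|\al_i|=\dim G$. It is {\em enumerative} over a field if, for some flags $F^i$ defined over that field, the scheme $\bigcap\Omega_{\al_i}(F^i)$ is finite and reduced and all its points are rational.

\medskip\noindent{\bf Question 2.} {\em How much is needed to show that Schubert problems are enumerative?}\medskip

Over $\R$, Sottile treated $G(2,n)$ \cite{S2} and Vakil the general case. Mukhin, Tarasov and Varchenko later showed that osculating flags work, using the Gaudin model \cite{MTV}. Transversality in positive characteristic is due to Vakil and to Belkale \cite{B}. Section~\ref{main} suffices for the following two results of \cite{V2}.

\tpoint{Corollary (generic smoothness)}\label{smooth}
{\em If $S(\al)\to\Fl$ is generically smooth for every $\al$, then so is every $S(\al_1,\dots,\al_m)\to\Fl^m$. This applies to $Q=G$. Hence Schubert problems are enumerative over every algebraically closed field.}

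Here a morphism is {\em generically smooth} if it is smooth at some point of each component that dominates the target.

\tpoint{Corollary (reality)}\label{real}
{\em Schubert problems on $G$ are enumerative over $\R$. For each $m$, one choice of $m$ real flags serves for all problems with $m$ conditions.}

\section{The main theorem and its proof}\label{main}

\bpoint{The key observation}
A {\em line} in $G$ is a pencil $\{V':H\subset V'\subset W\}$, where $\dim H=k-1$ and $\dim W=k+1$.

\tpoint{Lemma}\label{lines}
{\em Let $F$ and $M$ be any two flags. A subscheme $Z\subset G$ defined by rank conditions $\dim(V\cap E)\ge d$, with each $E$ of the form $F_j\cap M_i$, is generically reduced.}

\begin{proof}
Take $V\in Z$, an adapted basis $v_1,\dots,v_k$, and $\phi\in T_VZ$. Write $\phi=\sum\phi_l$, where $\phi_l$ agrees with $\phi$ on $v_l$ and kills the span $H$ of the other basis vectors. A nonzero $\phi_l$ is tangent to the line $\{H\subset V'\subset W\}$, where $W/V=K\phi(v_l)$.

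Every $V'$ on this line satisfies each defining condition of $Z$. Indeed, if $\dim(V\cap E)>d$ or $v_l\notin E$, then already $\dim(H\cap E)\ge d$. Otherwise \eqref{tangent} gives $W\subset V+E$, so $\dim(W\cap E)=d+1$, and $V'$ is a hyperplane in $W$.

Hence $T_VZ=T_V(Z_{\rm red})$, and $Z$ is smooth wherever $Z_{\rm red}$ is.
\end{proof}

\bpoint{The specialization order}\label{order}
An {\em interval} is a subspace $[a,b]=\langle e_a,\dots,e_b\rangle$ of $K^n$; it is zero if $a>b$. Let $F_b=[1,b]$. For $1\le c\le r\le n$, let $M^{c,r}$ be the flag of the ordered basis
\[
e_{c+1},\dots,e_r,\ \ e_c,\ \ e_{r+1},\dots,e_n,\ \ e_{c-1},\dots,e_1 .
\]
Begin with $M^{n-1,n}$, which is transverse to $F$. Pass repeatedly from $M=M^{c,r}$ (with $c<r$) to $M'=M^{c,r-1}$, noting that $M^{c,c}=M^{c-1,n}$. After $N=\binom n2$ steps we reach $M^{1,1}=F$. If $M=M^{c,r}$ is the flag after $s$ steps, let $O_s\subset\Fl\times\Fl$ be the orbit of $(F,M)$, and let
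\[
\cL_s=\{F_j\cap M_i\}=\{[a,b]:a\le c\}\cup\{[c+1,b]:b\le r\}.
\]
Thus $O_0$ is open, $O_N$ is the diagonal, and each step deletes a single interval:
\[
\cL_{s+1}=\cL_s\setminus\{[c+1,r]\}.
\]

The step moves one member of $M$ in the pencil of spaces $L_t$ between $M^-=[c+1,r-1]$ and $M^+=[c,r]$:
\[
L_t=M^-+K(e_r+te_c),\qquad L_0=[c+1,r],\qquad L_\infty=[c,r-1].
\]
Let $u_t$ send $e_r$ to $e_r+te_c$ and fix the other $e_j$. It takes $L_0$ to $L_t$. It preserves each member of $\cL_{s+1}$, because those containing $e_r$ contain $e_c$. So the pencil lies in $O_s$ except at $t=\infty$. Replacing the moving space by $F_{r-1}\cap M^+$ makes $O_s\cup O_{s+1}$ an equivariant $\PP^1$-bundle over $O_{s+1}$, with this pencil as a fiber and $O_{s+1}$ as the section at infinity.

For a $GL_n$-stable closed subvariety $\bX\subset G\times O_s$, let $\overline\bX$ be its closure in $G\times(O_s\cup O_{s+1})$. Let $D(\bX)$ be the Cartier divisor of $\overline\bX$ lying over $O_{s+1}$. Define the {\em reachable} varieties recursively. Over $O_0$ they are the nonempty restrictions of the $\bO_\al\times_G\bO_\be$. Over $O_{s+1}$ they are the irreducible components of the $D(\bX)$, for $\bX$ reachable over $O_s$.

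\tpoint{Geometric Littlewood--Richardson rule, multiplicity-one form}\label{rule}
{\em Let $\bX$ be reachable over $O_s$. If $s<N$, then every component of $D(\bX)$ has multiplicity one. If $s=N$, then $\bX=\bO_\ga$ for some $\ga$.}

\medskip
The proof needs one more lemma. Given nonzero intervals $I_1,\dots,I_k$, possibly with repetitions, put $d(E)=\#\{l:I_l\subset E\}$ and
\[
Y(I_1,\dots,I_k)=\{V\in G:\dim(V\cap E)\ge d(E)\text{ for every interval }E\}.
\]

\tpoint{Lemma}\label{irred}
{\em The set $Y(I_1,\dots,I_k)$ is irreducible or empty.}

\begin{proof}
Let $\mathcal A$ be the space of arrays of subspaces $V_{a,b}\subset[a,b]$ with $\dim V_{a,b}=d[a,b]$ and $V_{a+1,b}+V_{a,b-1}\subset V_{a,b}$. Taking $V_{1,n}$ maps $\mathcal A$ to our set. This map is onto: given $V$, we can choose the $V_{a,b}$ inside $V\cap[a,b]$ in order of increasing $b-a$, because
\begin{align*}
\dim(V_{a+1,b}+V_{a,b-1})&\le d[a+1,b]+d[a,b-1]-d[a+1,b-1]\\
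&\le d[a,b]\le\dim(V\cap[a,b]).
\end{align*}
It remains to show that $\mathcal A$ is irreducible when nonempty.

The conditions $V_{a,b}\subset[a,b]$ amount to $V_{a,n}\subset[a,n]$ and $V_{1,b}\subset F_b$. Now let the flag $F$ vary too. Write $V_{0,b}=F_b$, $V_{a,n+1}=[a,n]$ and $V_{0,n+1}=K^n$. Choose the $V_{a,b}$ for $b=n,\dots,1$ in turn, and for fixed $b$ in the order $a=b,\dots,0$. Each choice is of a space of given dimension between two nested spaces $V_{a+1,b}\subset V_{a,b+1}$ already at hand. So the enlarged space is a tower of Grassmann bundles, and is irreducible.

The group $U$ of lower unitriangular matrices preserves the flag $([a,n])_a$ and acts simply transitively on the flags $F$ transverse to it. The open subset of the tower where $F$ is transverse is therefore $U\times\mathcal A$. Hence $\mathcal A$ is irreducible.
\end{proof}

\bpoint{Proof of the rule}\label{pfrule}
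For $V_0\in G$ put
\[
X_s(V_0)=\{V\in G:\dim(V\cap E)\ge\dim(V_0\cap E)\text{ for all }E\in\cL_s\},
\]
with its reduced structure. It is the fiber over $(F,M)$ of a $GL_n$-stable closed set $\bX_s(V_0)\subset G\times O_s$.

\medskip\noindent{\em Step 1: $X_s(V_0)$ is irreducible.}
Take an adapted basis of $V_0$, and let $I_l$ be the smallest member of $\cL_s$ containing $v_l$. Then $d(E)=\dim(V_0\cap E)$ for $E\in\cL_s$. Any other interval contains a largest member of $\cL_s$, namely $[c+1,r]$ or $0$, and $d$ takes the same value on the two. So $X_s(V_0)=Y(I_1,\dots,I_k)$, and Lemma~\ref{irred} applies.

A set defined by rank conditions on members of $\cL_s$ is the union of the $X_s(V)$ over its points $V$, and only finitely many of these are distinct. So {\em each of its components is some $X_s(V)$.}

\medskip\noindent{\em Step 2: the limit of $X=X_s(V_0)$.}
Let $s<N$, $p=\dim(V_0\cap L_0)$ and $Y=X_{s+1}(V_0)$. Let $Z\subset G\times\PP^1$ be the subscheme defined by the rank conditions of $Y$ together with $\dim(V\cap L_t)\ge p$. For $t\ne\infty$, its fiber $Z_t$ has support $u_tX$. Let $\cX$ be the closure of $\bigcup_{t\neq\infty}u_tX\times\{t\}$. Being reduced, $\cX$ is a subscheme of $Z$. We claim that $\cX_\infty$ and $Z_\infty$ have the same points.

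Every $V\in Y$ satisfies
\begin{equation}\label{two}
\dim(V\cap M^-)\ge p-1,\qquad \dim(V\cap M^+)\ge p .
\end{equation}
If either inequality is strict, then $V$ lies in every $Z_t$. If neither is, then $V$ lies in exactly one $Z_t$, the one with $L_t=M^-+(V\cap M^+)$.

If an inequality in \eqref{two} is strict for $V_0$, it is strict on all of $Y$. Then $\cX=Y\times\PP^1$ and the claim is clear. Otherwise $V_0\notin Z_\infty$. The image of $\cX\to Y$ is then a closed set containing the nonempty open set $Y\setminus Z_\infty$, so by Step~1 it is all of $Y$. Now let $V\in Z_\infty$. If $V$ lies in every $Z_t$, then $\{V\}\times\PP^1\subset\cX$. If not, the point of $\cX$ above $V$ can only be $(V,\infty)$. This proves the claim.

The scheme $Z_\infty$ is defined by rank conditions on members of $\cL_{s+1}$. By Lemma~\ref{lines} it is generically reduced. So is $\cX_\infty$, which is a closed subscheme with the same support. By Step~1, its components have the form $X_{s+1}(V)$.

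\medskip\noindent{\em Step 3: conclusion.}
Let $\bX=\bX_s(V_0)$. Over $O_{s+1}$, the schemes $\overline\bX$ and $D(\bX)$ are locally trivial bundles with fibers $\cX$ and $\cX_\infty$. So $D(\bX)$ is generically reduced, with components of the form $\bX_{s+1}(V)$. A reachable variety over $O_0$ is irreducible and is defined by rank conditions, so it is some $\bX_0(V_0)$. By induction every reachable variety is some $\bX_s(V_0)$. Finally, $\cL_N$ consists of the members of $F$, so $X_N(V_0)$ is a Schubert variety. \qed

\bpoint{Statement of the main theorem}\label{statement}
For $S=S(\al_1,\dots,\al_\ell)$, $\ell\ge0$, and a subscheme $\mathbf W\subset G\times O_s$, consider the projection
\[
f(S,\mathbf W):\ S\times_G\mathbf W\longrightarrow\Fl^\ell\times O_s .
\]
Let $P$ be a property of morphisms. We impose the following conditions, the last two for every $S$ and every reachable $\bX$ over $O_s$, $s<N$.
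\begin{itemize}
\item[{\bf (A)}] For any dense open subset of the target, a morphism has $P$ exactly when its restriction over that subset does.
\item[{\bf (B)}] If $f(S,\bX')$ has $P$ for each component $\bX'$ of $D(\bX)$, then $f(S,D(\bX))$ has $P$.
\item[{\bf (C)}] If $f(S,D(\bX))$ has $P$, then $f(S,\bX)$ has $P$.
\end{itemize}
Condition (B) is in the form given in \cite[3.1]{V2} and used in the proof there. Multiplicity one is what allows (B) to be verified in practice.

Morphisms with empty source are understood to have $P$. This convention is tacit in \cite{V2} and cannot be dropped: otherwise dominance would be a counterexample, since two general points of $\PP^1$ do not meet.

\tpoint{{\bf Schubert induction theorem}}\label{sit}
{\em Let $P$ satisfy {\rm (A), (B), (C)}. If $S(\al)\to\Fl$ has $P$ for every $\al$, then $S(\al_1,\dots,\al_m)\to\Fl^m$ has $P$ for every $m\ge1$ and all $\al_1,\dots,\al_m$.}

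\begin{proof}
Let $m\ge2$, assume the result for $m-1$, and put $S=S(\al_1,\dots,\al_{m-2})$. If $\bX$ is reachable over $O_N$, then by \ref{rule} the morphism $f(S,\bX)$ is $S(\al_1,\dots,\al_{m-2},\ga)\to\Fl^{m-1}$ for some $\ga$, and so has $P$. By (B), (C) and descending induction on $s$, the morphism $f(S,\bX)$ has $P$ for every reachable $\bX$. Over the dense open set $\Fl^{m-2}\times O_0$, the morphism $S(\al_1,\dots,\al_m)\to\Fl^m$ is one of these or has empty source. Apply (A).
\end{proof}

There is also a simultaneous version \cite[Thm.~3.6]{V2}. For it, read (B) and (C) for disjoint unions. That is, replace $(S,\bX)$ by a finite set of pairs with a common target, replace the $(S,\bX')$ by the set of all pairs arising from them, and take the disjoint unions of the morphisms. Only pairs for which source and target have equal dimension are needed.

\tpoint{{\bf Schubert induction theorem, simultaneous form}}\label{bis}
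{\em Let $P$ satisfy {\rm (A), (B), (C)} in this sense. If
\[
\coprod_{|\al_1|+\dots+|\al_m|=\dim Q}S(\al_1,\dots,\al_m)\longrightarrow\Fl^m
\]
has $P$ for $m=1$, then it has $P$ for all $m\ge 1$.}

\begin{proof}
Run the same proof on all the summands together. Passing to a limit preserves the dimension of the fiber of $\bX$. So the lists $(\al_1,\dots,\al_{m-2},\ga)$ reached over $O_N$ again have total size $\dim Q$. Every such list is reached, starting from $(\al_{m-1},\al_m)=(\ga,\emptyset)$.
\end{proof}

\bpoint{Other base rings}\label{rings}
Take a basis of $V$ adapted to $F$ and to the opposite flag, and let $[a_l,b_l]$ be the smallest interval containing $v_l$. The $a_l$ are distinct, and so are the $b_l$. Hence over any field, the span of the vectors $e_{a_l}+\dots+e_{b_l}$ meets each interval in the same dimension as $V$ does. The possible rank functions on $\cL_s$ are thus independent of the field. So are those of the reachable varieties, since at each stage they are the minimal possible ones subject to given inequalities.

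Over a ring, attach to each reachable rank function the subscheme of $G\times O_s$ where exactly those ranks occur. Let $\bX$ and $\overline\bX$ be its closures, and index the $\bX'$ in (B) as over a field. On each geometric fiber over the ring, $D(\bX)$ lies between the bundles with fibers $\cX_\infty$ and $Z_\infty$. It therefore has the same components, each with multiplicity one.

Over $O_0$ and $O_N$ we still obtain $\bO_\al\times_G\bO_\be$ and $\bO_\ga$. Indeed, these are flat over $\mathbb Z$ with geometrically integral fibers, as Schubert varieties are, so a fiberwise dense open subset remains schematically dense after any base change. The proofs of \ref{sit} and \ref{bis} now apply unchanged.

\section{Applications}\label{app}

For $S$ and $\bX$ as in \ref{statement}, consider the proper morphism
\[
f:\ \cW=S\times_G\overline\bX\longrightarrow T=\Fl^\ell\times(O_s\cup O_{s+1}),
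\]
and its restriction $f'=f(S,D(\bX)):\cW'\to T'$ over the smooth divisor $T'=\Fl^\ell\times O_{s+1}$. By local triviality over $G$, the scheme $\cW$ is a variety. We need two remarks.
\begin{itemize}
\item[(a)] A dense open subset of $\cW'$ is isomorphic over $T'$ to a dense open subset of $\coprod_{\bX'}S\times_G\bX'$. This follows from \ref{rule} and local triviality over $G$.
\item[(b)] If $f'$ is smooth at $w$, then so is $f$. Indeed, the fiber through $w$ is smooth there, so $\ker df_w$ has dimension $\dim\cW'-\dim T'=\dim\cW-\dim T$. This forces $\cW$ to be smooth at $w$ and $df_w$ to be onto.
\end{itemize}

\bpoint{Generic smoothness: proof of Corollary~\ref{smooth}}
Take $P$ to be generic smoothness. Condition (A) is clear, and (B) follows from (a). For (C) we may assume that $f$ is dominant. Then $f$ and $f'$ are surjective, so $f'$ is smooth somewhere, and by (b) so is $f$. Theorem~\ref{sit} gives the first assertion.

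For $Q=G$ the hypothesis holds because $\bO_\al\to\Fl$ is a locally trivial bundle whose fiber is a variety. For a Schubert problem, source and target have the same dimension, so the general fiber is finite and reduced. \qed

\bpoint{Reality: proof of Corollary~\ref{real}}
Work over $\R$ with $Q=G$. Call a real point of the target {\em split} if the morphism is \'etale at every point above it and all those points are real. Let $P$ say that split points are Zariski dense. Our morphisms are proper, with smooth geometrically irreducible targets. By the implicit function theorem, split points form an open set in the classical topology, so a single split point already gives $P$.

We check the hypotheses of Theorem~\ref{bis}. Condition (A) is clear. The loci discarded in (a) have dimension less than $\dim T'$, so they do not dominate $T'$; this gives (B). By (b), a point that is split for $f'$ is split for $f$, and with (A) this gives (C). For $m=1$ only the class of a point occurs, and $\bO_\al\to\Fl$ is an isomorphism. \qed

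\medskip
The same proof works over $\mathbb Q_p$.

\section{Comparison with the checker rule}\label{compare}

In \cite{V2}, conditions (B) and (C) are imposed on all {\em mid-sort} two-flag Schubert varieties. That class, as described in \cite[3.3]{V2}, contains the transverse intersections and is closed under taking components of limits. Up to the duality in \ref{midsort}, the reachable varieties form the smallest such class. We now verify the containment directly, and recover the bound of two components. Neither fact was used above.

\tpoint{Lemma}\label{general}
{\em Let $F,M$ be any flags such that $M_i$ is transverse to $F$ for all $i>h$. Let $V$ be a general point of a component of $\Omega_\al(F)\cap\Omega_\be(M)$. Then for $i>h$ and all $j$,
\begin{multline*}
\dim(V\cap F_j\cap M_i)\\
=\max\{\dim(V\cap F_j\cap M_h),\ \dim(V\cap F_j)+\dim(V\cap M_i)-k\}.
\end{multline*}
Consequently, the vectors of an adapted basis that lie outside $M_h$ enter the flags $F$ and $M$ in opposite orders.}

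\begin{proof}
The inequality $\ge$ holds for every $V$. Let $g$ be general in the connected group of automorphisms that preserve $V$ and fix $M_h$ pointwise. Transversality is an open condition, so $(F,gM)$ lies in the orbit of $(F,M)$. The triple $(V,F,gM)$ lies in the restriction of $\bO_\al\times_G\bO_\be$ to that orbit, and hence in the unique component through $(V,F,M)$. As $V$ is general,
\[
\dim(V\cap F_j\cap M_i)\le\dim(V\cap F_j\cap gM_i).
\]
Our group induces all automorphisms of $V/(V\cap M_h)$. So the images of $V\cap F_j$ and $g(V\cap M_i)$ in this quotient are transverse, and the right side equals the stated maximum.

Suppose that basis vectors $v,v'$ entered $F$ at steps $j<j'$ and $M$ at steps $i<i'$, with $i>h$. Then $\dim(V\cap F_j\cap M_i)$ would exceed the first term of the maximum because of $v$, and the second because of $v'$.
\end{proof}

\tpoint{Proposition}\label{twocomp}
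{\em The fiber $X$ of a reachable variety $\bX$ is a component of some $\Omega_\al(F)\cap\Omega_\be(M)$. If $s<N$, then $D(\bX)$ has at most two components.}

\begin{proof}
The first assertion holds over $O_0$. Assume it for $X$, and use the notation of \ref{pfrule}, with $V_0$ general in $X$.

Suppose an inequality in \eqref{two} is strict for $V_0$. Then the limit is $X$ itself, and the condition on $L_0$ follows from those on $M^\pm$. So the conditions of $Y$ on members of $F$ and $M'$ define a set lying between $X$ and $\Omega_\al(F)\cap\Omega_\be(M)$. This set is an intersection of two Schubert varieties, and has $X$ as a component.

Suppose from now on that both are equalities. As in Step~1, write $Y=Y(I_1,\dots,I_k)$ with $I_l\in\cL_{s+1}$, using a basis of $V_0$ adapted to $F$ and $M$. One basis vector lies in $L_0$ but not in $M^-$, and its interval is $[c,r]$. Since $V_0\cap M^+\subset L_0$, we have $d[c,y]=d[c+1,y]$ for $y<r$. Lemma~\ref{general}, with $M_h=[c,n]$, gives
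\[
d[x,y]=\max\{d[c,y],\ d[1,y]+d[x,n]-k\}\qquad(x<c).
\]
So all the conditions defining $Y$ follow from those on members of $F$ and $M'$. The set $Z_\infty$ is therefore an intersection of two Schubert varieties for these flags. This completes the induction.

To count components, put $\ep(E)=\dim(V\cap E)-d(E)\ge0$ for $V\in Y$. Then $Z_\infty$ is given by $\ep[c,r-1]\ge1$. Consider the $I_l$ that start before $c$ and end before $r$. If there are any, Lemma~\ref{general} shows that one of them, $[a,b]$, has both the largest start and the largest end. Define $Y_1$ by replacing $[c,r]$ with $[c,r-1]$ in the list $(I_l)$. If $[a,b]$ exists and $b\ge c$, define $Y_2$ by replacing $[a,b],[c,r]$ with $[a,r],[c,b]$; otherwise let $Y_2$ be empty. Inside $Y$, the two new lists impose the conditions
\begin{align*}
Y_1:&\quad \ep[x,r-1]\ge1\quad\text{for }x\le c,\\
Y_2:&\quad \ep[x,y]\ge1\quad\text{for }a<x\le c,\ b\le y<r .
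\end{align*}
Both sets lie in $Z_\infty$, and each is irreducible or empty by Lemma~\ref{irred}.

Let $V\in Z_\infty\setminus Y_1$, so that $\ep[z,r-1]=0$ for some $z<c$. Then $d[z,r-1]>d[c,r-1]$, so $[a,b]$ exists. For $b\le y<r$, the maximality of $b$ gives
\[
d[z,r-1]+d[c,y]=d[z,y]+d[c,r-1].
\]
The function $E\mapsto\dim(V\cap E)$ satisfies the same relation with $\ge$ in place of $=$. Subtracting gives $\ep[c,y]\ge1$, and in particular $b\ge c$. For $a<x\le c$, the maximality of $a$ gives $d[x,y]=d[c,y]$, so $\ep[x,y]\ge1$. Thus $V\in Y_2$, and $Z_\infty=Y_1\cup Y_2$.
\end{proof}

\bpoint{Mid-sort configurations}\label{midsort}
Replace every subspace by its annihilator. This identifies $G(k,n)$ with $G(n-k,n)$ and takes Schubert varieties to Schubert varieties, so all our results carry over. The order of \ref{order} moves the members of $M$ of dimensions $1$; $2,1$; $3,2,1$; and so on. Its dual moves those of dimensions $n-1$; $n-2,n-1$; and so on, and is Vakil's specialization order. We now work on the dual side.

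An adapted basis vector that enters $M$ at step $i$ and $F$ at step $j$ is recorded by a white checker in row $i$ and column $j$. At the step labeled $(c,r)$, Vakil's descending black checker is in column $q=n-c+1$, and $F_j$ is transverse to $M$ for $j\ge q$. Mid-sort requires the row numbers of the white checkers in columns $\ge q$ to decrease from left to right. (In earlier columns they increase automatically.) This holds at a general point of a reachable $\bX$, by Proposition~\ref{twocomp} and by Lemma~\ref{general} with the roles of $F$ and $M$ exchanged.

The two-flag Schubert variety of that configuration is irreducible, since its fiber is the image of an open subset of $\prod_l(F_{j_l}\cap M_{i_l})$. It contains a dense open subset of $\bX$, and lies in an intersection of two universal Schubert varieties that has $\bX$ as a component. So its closure is $\bX$.

Thus every reachable variety is the closure of a mid-sort two-flag Schubert variety, and so is each of the one or two components of its limit. Our conditions (B) and (C) are instances of Vakil's, and Theorems~\ref{sit} and~\ref{bis} give \cite[Thms.~3.5 and~3.6]{V2} in full.

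\end{document}
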